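\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}{\mathsf{head}}
\newcommand{\child}{\mathsf{child}}
\newcommand{\run}[1]{\xrightarrow{#1}}

\title{The Boolean Closure of Deterministic Top-Down Tree Automata is Decidable: a proof by regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is decidable whether a regular language of finite ranked trees is a Boolean combination of languages accepted by deterministic top-down automata.
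This settles a long-standing question and confirms a conjecture of Boja\'nczyk and Michalewski.
We characterise the class by three identities, which can be checked in polynomial time on a deterministic bottom-up automaton.
For nondeterministic automata the problem is \textsc{ExpTime}-complete.
One further condition characterises the finite unions of such languages, with the same complexity.

The proof loosely resembles the method by which Borzechowski et al.\ obtained Craig interpolation for Propositional Dynamic Logic.
An auxiliary automaton, which sees only the path to a node, divides each tree into regions.
We show that the nodes of a region are interchangeable, and that a region can therefore be summarised by a set.
The proof is constructive.
\end{abstract}

\section{Introduction}

\paragraph{Deterministic top-down tree automata}
A finite automaton can read a tree from the leaves upwards or from the root downwards.
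Going up, determinism does not reduce its power.
Going down it does, because the state at a node then depends only on the path to that node, and different branches cannot exchange information.
Even the two-element language $\{a(b,c),\,a(c,b)\}$ is out of reach.

We call a tree language \emph{deterministic} if a deterministic top-down automaton accepts it.
These languages are well understood.
They have a classical characterisation in terms of paths~\cite{Vir80,GS84} and are closely related to schema languages for XML~\cite{MNS08}.
Whether a given deterministic bottom-up automaton accepts such a language can be decided in polynomial time~\cite{MS24}.

\paragraph{The Boolean closure}
Deterministic languages are closed under intersection, but not under union or complement.
Their Boolean closure was studied in 1992 by Jurvanen~\cite{Jur92}, who showed that it does not contain all regular tree languages.
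Following Boja\'nczyk and Michalewski~\cite{BM17}, we call its members \emph{path languages}.

Can one decide whether a regular tree language is a path language?
The question appears in Boja\'nczyk's thesis~\cite[p.~27]{Boj04}.
Boja\'nczyk and Michalewski~\cite{BM17} conjectured a positive answer, and L\"oding and Thomas~\cite{LT24} devoted a paper to the problem.
To our knowledge it has remained open.

Two earlier results come closest.
L\"oding and Thomas proved that, for each fixed $k$, it is decidable whether a language is a Boolean combination of $k$ deterministic languages.
This gives no bound on $k$.
Boja\'nczyk, Straubing and Walukiewicz~\cite[Theorem~5.4]{BSW12} gave an effective characterisation of a related class of unranked forest languages, in which paths do not record child numbers and may be counted.
In that setting any two forests can be placed side by side.
A ranked tree has no room for an extra branch, and a branch can be copied only by repeating part of the path above it.

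\paragraph{Path languages and dynamic logic}
In Propositional Dynamic Logic (PDL), path languages are defined by Boolean combinations of formulas $\langle\alpha\rangle a$, where $a$ is a label and $\alpha$ is a regular program over moves to a child.
Regular programs are the solutions of \emph{linear} systems of equations, in which information travels along one edge at a time.
A bottom-up automaton is also a system of equations, but each of them combines the information from all children of a node.
The question is thus when a branching system can be traded for a linear one.
Any single candidate can be tested.
The difficulty is that there is no evident bound on the size of the programs.

\paragraph{Regions}
A similar obstacle arises in the proof that PDL has Craig interpolation, by Borzechowski, Gattinger, Hansen, Ramanayake, Trucco Dalmas and Venema~\cite{BGHRTV26}, which builds on~\cite{Bor88}.
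The equations read off from a cyclic tableau need not be solvable in PDL.
Those authors therefore gather the nodes that share their \emph{loaded} component into a \emph{region}, and set up new equations on an auxiliary structure that mentions loaded components only.
A uniformity condition makes the nodes of a region behave alike, and the rest of what happens in a region is summarised by one disjunction.
The new equations are linear.

Our proof loosely resembles theirs, with the path to a node in the role of the loaded component.
We borrow some terminology and use none of their theorems.
Two things are different here.
First, uniformity cannot be arranged by choosing the order of proof rules.
It is a property of the language, and it holds only if the regions are chosen with care.
Second, we must show that nothing is lost when a region is summarised by a set, although this forgets both the order and the number of its nodes.

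\paragraph{Contribution}
We prove that a regular tree language is a path language if and only if its minimal automaton satisfies three identities (Theorem~\ref{t:char}).
The identities can be tested in polynomial time, and the problem is \textsc{ExpTime}-complete if the input automaton is nondeterministic (Theorem~\ref{t:alg}).
The same results hold for finite unions of deterministic languages, with one extra condition.

Several ingredients have ancestors in the theory of words.
Section~\ref{s:regions} extends to trees Simon's theorem on paths in a graph with commuting idempotent loops (see~\cite{Eil76}), using counting arguments familiar from Parikh images~\cite{Esp97}.
Lemma~\ref{l:loops} is a variant of a theorem of Le Sa\"ec, Pin and Weil~\cite{LPW91}.
Our proof of it merges suffixes, as in Thomas's proof of McNaughton's theorem~\cite{Tho81}.
The automaton of Definition~\ref{d:aux} is an expansion in the style of Birget and Rhodes~\cite{BR84}.
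We prove all of these statements in the form we need.

\paragraph{Outline}
Section~\ref{s:prelim} fixes notation.
Section~\ref{s:ident} states the identities and the main theorems, and gives an overview.
Section~\ref{s:regions} shows how uniform regions yield a definition of the language, and Section~\ref{s:aux} constructs such regions.
Section~\ref{s:main} proves the main theorems, and Section~\ref{s:concl} lists open questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Trees and contexts}

Fix a finite ranked alphabet $\Sigma$ with at least one letter of arity $0$.
Trees are finite, and a node whose label has arity $n$ has children numbered $1,\dots,n$.
Every node counts as its own ancestor.
Two nodes are \emph{incomparable} if neither is an ancestor of the other.

A \emph{direction} is a pair $(a,i)$, where $a\in\Sigma$ and $i$ lies between $1$ and the arity of $a$.
We write $\Gamma$ for the set of directions.
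The \emph{address} of a node is the word in $\Gamma^*$ that records the labels passed and the children chosen on the way from the root to that node.

A \emph{context} is a tree in which one subtree has been replaced by a hole.
We write $KK'$ and $Ks$ for the result of filling the hole of $K$ with a context $K'$ or a tree $s$.
A context is \emph{over} a word $w$ if its hole has address $w$.
The hole is not counted as a node.
The proper ancestors of the hole form the \emph{spine}, and all other nodes are \emph{side nodes}.

\subsection{Path languages}

\begin{defi}
For a regular $W\subseteq\Gamma^*$ and $a\in\Sigma$, the \emph{basic language} $\langle W\rangle a$ consists of the trees that have a node with label $a$ and address in $W$.
A \emph{path language} is a Boolean combination of basic languages.
\end{defi}

\begin{defi}
A \emph{guide} is a complete deterministic finite automaton $\D=(D,d_0,\cdot)$ over $\Gamma$, without accepting states.
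The \emph{state} of a node with address $w$ is $d_0\cdot w$.
The nodes of a tree with a given state form a \emph{region}.
The \emph{type} of a node is the pair $(d,a)$ of its state and its label.
The \emph{profile} of a tree is the vector in $\mathbb{N}^{D\times\Sigma}$ that counts its nodes of each type, and its \emph{content} is the support of the profile.
\end{defi}

A deterministic top-down automaton is the same thing as a guide together with a set $E$ of types, namely those on which it does not reject.
It accepts the trees whose content is included in $E$.
The next lemma is well known, see for instance~\cite{LT24}.

\begin{lem}\label{l:content}
\begin{enumerate}[(a)]
\item The deterministic languages are the finite intersections of complements of basic languages. Hence their Boolean closure is the class of path languages.
\item If $L$ is a path language, then for some guide membership in $L$ depends only on the content.
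\item If $L$ is a finite union of deterministic languages, then for some guide $L$ contains every tree whose content is included in the content of a tree in $L$.
\end{enumerate}
\end{lem}
\begin{proof}
The trees in which a given type occurs form a basic language.
Conversely, given finitely many basic languages, take as guide the product of deterministic automata for their word languages.
Each of the basic languages then says that the content meets a certain set of types.
All three claims follow.
\end{proof}

\subsection{Bottom-up automata}

Let $L$ be a regular tree language, and consider its minimal deterministic bottom-up automaton.
This has a finite set $Q$ of \emph{values}, an operation $\delta_a\colon Q^n\to Q$ for every letter $a$ of arity $n$, and a set of accepting values.
Every element of $Q$ is the value of some tree.
Each context induces a map $Q\to Q$.
We write $p\sqsubseteq p'$ if every context that sends $p$ to an accepting value also sends $p'$ to one.
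By minimality, $\sqsubseteq$ is a partial order.

\begin{defi}
For $w\in\Gamma^*$, let $\beta(w)$ be the set of maps induced by the contexts over $w$.
We write $w\equiv w'$ if both words are empty, or if $w=\gamma z$ and $w'=\gamma z'$ for a direction $\gamma$ and words with $\beta(z)=\beta(z')$.
A word $x$ is \emph{idempotent} if it is nonempty and $xx\equiv x$.
\end{defi}

Note that $\beta(ww')=\beta(w)\circ\beta(w')$, where sets of maps are composed elementwise.
It follows that $w\equiv w'$ implies $\beta(w)=\beta(w')$, and that $\equiv$ is a congruence of finite index on $\Gamma^*$.
In particular, every nonempty word has an idempotent power.
If $x=\gamma x'$ is idempotent, then $\beta(x^n)=\beta(x)$ and $\beta(x'x^{n-1})=\beta(x')$ for all $n\geq1$.

\section{The Identities: Statement and Overview}\label{s:ident}

\subsection{The main theorems}

\begin{defi}
We consider the following conditions on $L$.
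In each of them, $x$ ranges over idempotent words, $f,g,g'$ over $\beta(x)$, and $q,q'$ over $Q$.
\begin{enumerate}[(I1)]
\item $f\circ g\circ g=f\circ g$.
\item $f\circ g\circ g'=f\circ g'\circ g$.
\item Write $x=(a,i)\,x'$, and let $(a,j)$ be a direction with $j\neq i$.
Let $\oplus$ be a binary operation obtained from $\delta_a$ by fixing all arguments other than the $i$-th (the left operand) and the $j$-th (the right operand).
Then for all $y\in\Gamma^*$, $h\in\beta(x'\,(a,j)\,y)$ and $h'\in\beta(y)$,
\[ f\bigl(h(q)\oplus h'(q')\bigr)=f\bigl(h(q')\oplus h'(q)\bigr). \]
\item $f(g(q))\sqsubseteq f(q)$.
\end{enumerate}
\end{defi}

In words, (I3) allows us to exchange the subtrees at the addresses $xx(a,j)y$ and $x(a,j)y$.

\begin{thm}\label{t:char}
Let $L$ be a regular tree language.
\begin{enumerate}[(a)]
\item $L$ is a path language if and only if it satisfies (I1), (I2) and (I3).
\item $L$ is a finite union of deterministic languages if and only if it also satisfies (I4).
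\end{enumerate}
\end{thm}

\begin{thm}\label{t:alg}
Both properties in Theorem~\ref{t:char} are decidable in polynomial time if $L$ is given by the full transition table of a deterministic bottom-up automaton.
Both are \textsc{ExpTime}-complete if $L$ is given by a nondeterministic automaton.
\end{thm}

\begin{exa}
Let $a$ be binary, let $b$ and $c$ be leaves, and let $x$ be an idempotent power of $(a,1)$.
Consider contexts over $x$ whose side nodes are all leaves.
\begin{enumerate}[(a)]
\item ``There is exactly one $b$'' violates (I1). Let $f$ come from a context without $b$, and $g$ from a context with one $b$.
\item ``The leaves spell a word in $c^*b^*$'' violates (I2). Let $f$ and $g$ come from a context with only $b$-leaves, and $g'$ from one with only $c$-leaves.
\item ``The subtree $a(b,b)$ occurs'' violates (I3) with $y=(a,1)$. Exchanging two leaves turns the subtrees $a(b,b)$ and $a(c,c)$ into $a(c,b)$ and $a(b,c)$.
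\item ``There is a $b$'' is a path language. It violates (I4), so it is not a finite union of deterministic languages.
\end{enumerate}
\end{exa}

\subsection{An overview of the construction}

The identities are necessary because no guide can tell a suitable power $x^N$ from $x^{2N}$.
The work lies in the converse, which has two parts.

In Section~\ref{s:regions} we introduce three moves that rearrange a tree within its regions.
We call a guide \emph{uniform} for $L$ if no move changes membership in $L$, and we show that a uniform guide yields a definition of $L$ as a path language.
The moves make the order of nodes irrelevant, so only their numbers remain.
Some of these numbers can be increased at will, and then they are irrelevant too.
The others are bounded, and can be read off from the way paths cross the strongly connected components of the guide.

In Section~\ref{s:aux} we construct a guide that is uniform whenever the identities hold.
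The identities speak only of idempotent words.
We therefore need a guide in which every cycle is idempotent, and in which two branches reach the same state only if, up to $\equiv$, one of them has gone round an extra cycle.

\section{Regions}\label{s:regions}

Throughout this section we fix an arbitrary guide $\D=(D,d_0,\cdot)$.

\subsection{Moves and uniformity}

\begin{defi}
A \emph{pump at} $d$ is a context over a nonempty word that leads from $d$ to $d$.
We compute the types of its nodes by starting the guide in $d$, so a pump has a content and a profile.
If $t=CKs$, where $C$ is over a word leading from $d_0$ to $d$ and $K$ is a pump at $d$, then this occurrence of $K$ is a \emph{loop} of $t$.
\end{defi}

Thus a node and a proper descendant in the same region delimit a loop, and a pump at $d$ can be inserted at any node with state $d$.
Inserting or deleting a loop does not change the types of the other nodes.

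\begin{defi}
The \emph{moves} are the following operations on trees.
\begin{itemize}
\item \emph{Duplication}: replace $CKs$ by $CKKs$, where $K$ is a loop.
\item \emph{Commutation}: replace $CKK's$ by $CK'Ks$, where $K$ and $K'$ are loops.
\item \emph{Swap}: exchange the subtrees at two incomparable nodes of the same region.
\end{itemize}
We write $\sim$ for the equivalence relation generated by the moves.
The guide is \emph{uniform} for $L$ if $L$ is a union of $\sim$-classes.
\end{defi}

All moves preserve the content.
Commutations and swaps also preserve the profile.

\begin{lem}\label{l:transpose}
Let $t=CXYZs$, where the subtrees $XYZs$ and $Zs$ are rooted in one region, and so are $YZs$ and $s$.
Then $t\sim CZYXs$.
\end{lem}
\begin{proof}
Each of $XY$, $ZY$, $YZ$ and $YX$ is a pump or is empty.
Omitting $C$ and $s$, we have
\[
X(YZ)\sim X(YZ)(YZ)=(XY)(ZY)Z\sim(ZY)(XY)Z=Z(YX)(YZ)
\]
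and $Z(YX)(YZ)\sim Z(YZ)(YX)=(ZY)(ZY)X\sim ZYX$.
\end{proof}

\begin{lem}\label{l:profile}
Trees with the same profile are $\sim$-equivalent.
\end{lem}
\begin{proof}
Let $s$ and $t$ have the same profile.
We transform $s$ into $t$ from the top down.
Let $P$ be a set of nodes, closed under ancestors, on which $s$ and $t$ agree; initially $P$ is empty.
Call the nodes outside $P$ \emph{free}, and call the highest free nodes the \emph{frontier}.
The frontier is the same in $s$ and $t$, and the two trees have equally many free nodes of each type.
If the frontier is empty, then $s=t$.

Otherwise let $u$ be a frontier node, and let $(d,a)$ be its type in $t$.
It suffices to give $u$ the label $a$ in $s$, by moves that in total preserve $P$ and the profile, since then $u$ can be added to $P$.
Suppose that $u$ has a label $b\neq a$ in $s$.
Some free node $v$ of $s$ has type $(d,a)$.
If $v$ is incomparable with $u$, we swap the two and are done.
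So assume that $v$ is a proper descendant of $u$, and let $K$ be the loop they delimit.
Let $S$ be the set of states on its spine.
Let $R$ be the set of free nodes of $s$ that are proper descendants of $v$ or are incomparable with $u$.

\emph{Claim.} After some swaps between nodes of $R$ and side nodes of $K$, some node of $R$ has its state in $S$.

In $t$, the type $(d,b)$ occurs at a free node other than $u$.
Let $n_0,\dots,n_m$ be the path in $t$ to this node, starting from its ancestor in the frontier, or from a child of $u$ if that ancestor is $u$.
The state of $n_0$ occurs in $R$, either at the same frontier node or at a child of $v$.
Suppose that the state of $n_l$ occurs at a node of $R$ and does not belong to $S$.
Then $l<m$, because $d\in S$.
The type of $n_l$ occurs at a free node of $s$, which is neither $v$ nor on the spine of $K$.
So this node lies in $R$ or is a side node of $K$.
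In the second case we swap it with the node of $R$ that has the same state.
Now the type of $n_l$ occurs in $R$, and hence so does the state of $n_{l+1}$.
The claim follows by induction on $l$.

So let $v'\in R$ have the same state as a node $u'$ on the spine of $K$.
If $v'$ is incomparable with $u$, we swap $u'$ and $v'$.
This carries $v$ to a position incomparable with $u$, and a second swap finishes the step.
If $v'$ is a proper descendant of $v$, we cut the subtree at $u$ at the nodes $u'$, $v$ and $v'$, writing it as $XYZs'$.
The context $Z$ has root label $a$, and Lemma~\ref{l:transpose} moves it to the top.
\end{proof}

By Lemma~\ref{l:profile} we may write $\pi\sim\rho$ for profiles of trees, meaning that the trees with these profiles are equivalent.

\subsection{Clusters and multiplicities}

\begin{defi}
Let $E$ be a set of types.
The graph $G_E$ has vertex set $D$.
For every $(d,a)\in E$ and every direction $(a,i)$, it has an edge $(d,a,i)$ from $d$ to $d\cdot(a,i)$.
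Its strongly connected components are called \emph{clusters}, and an edge between different clusters is an \emph{exit}.
A type in $E$ is \emph{pumpable} if it occurs in a pump whose content is included in $E$, and \emph{rigid} otherwise.
\end{defi}

Moves applied to a tree with content $E$ do not change the number of nodes of any rigid type.

For $\zeta\in\mathbb{N}^{D\times\Sigma}$, let $\head(\zeta)\in\mathbb{N}^D$ count the states of the types in $\zeta$, with multiplicity.
Let $\child(\zeta)$ count the states of their children in the same way.
We call $\zeta$ \emph{balanced} if $\head(\zeta)=\child(\zeta)$.
Profiles of pumps are balanced.
For the profile $\pi$ of any tree, $\head(\pi)-\child(\pi)$ is the unit vector of $d_0$.
Hence, if $\pi\leq\rho$ are profiles of trees, then $\rho-\pi$ is balanced.

\begin{lem}\label{l:decompose}
Let $\zeta$ be balanced, with support $E$.
\begin{enumerate}[(a)]
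\item If $d$ lies on a cycle of $G_E$, then there is a pump at $d$ whose profile is at most $\zeta$.
\item $\zeta$ is a sum of profiles of pumps.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), use a simple cycle through $d$ as the spine, leaving the side positions open.
Let $\zeta'$ be the unused part of $\zeta$.
Then $\head(\zeta')-\child(\zeta')$ counts the open side positions by their states.
So any open side position can be filled with an unused type, whose children become open in turn, and this preserves the equation.
Since $\zeta$ is finite, the process ends with no side position open.

For (b), note that the state of each type in $E$ has an incoming edge in $G_E$.
If $\zeta\neq0$, then by following edges backwards we find a cycle.
Subtract the pump given by (a) and continue by induction.
\end{proof}

\begin{lem}\label{l:add}
Let $\pi\sim\rho$ be profiles of trees with content $E$, and let $\zeta$ be balanced with support included in $E$.
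Then $\pi+\zeta$ and $\rho+\zeta$ are profiles of trees, and $\pi+\zeta\sim\rho+\zeta$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:decompose} we may assume that $\zeta$ is the profile of a pump $K_0$.
This pump can be inserted into any tree with content $E$, which gives the first claim.
For the second, it suffices to treat the case where $\rho$ arises from $\pi$ by duplicating a loop $K$ in a tree $t$.
Insert $K_0$ into $t$.
The loop $K$ survives, possibly with $K_0$ inside it, and duplicating it shows that $\pi+\zeta$ is equivalent to $\rho+\zeta$ or to $\rho+2\zeta$.
These two profiles are equivalent, as we see by inserting $K_0$ into a tree with profile $\rho$ and duplicating it.
\end{proof}

\begin{lem}\label{l:saturate}
Let $t$ have content $E$, and let $n\in\mathbb{N}$.
Then some tree $t'\sim t$ has at least $n$ nodes of every pumpable type.
\end{lem}
\begin{proof}
We only use swaps and duplications, so no count ever decreases.
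It therefore suffices to bring one given pumpable type into a loop, which we can then duplicate repeatedly.
We use two observations.

\emph{Claim 1.} If the edge $(d,a,i)$ lies on a cycle of $G_E$, then we can obtain a loop whose spine passes through a node of type $(d,a)$ in direction $(a,i)$.

Let $u$ be a node of type $(d,a)$ and let $u'$ be its $i$-th child.
Take a path in $G_E$ from the state of $u'$ to $d$, with states $e_0,\dots,e_m$, whose $l$-th edge comes from a type $r_l\in E$ with state $e_l$.
Suppose that the subtree at $u'$ contains a node $v$ with state $e_l$; this is true for $l=0$.
If $l=m$, then $u$ and $v$ delimit the required loop.
Otherwise let $v'$ be a node of type $r_l$.
If $v'$ is an ancestor of $u$, then $v'$ and $v$ delimit the required loop.
If $v'$ is incomparable with $u'$, we swap $v$ and $v'$.
After this, or at once if $v'$ lies in the subtree at $u'$, that subtree contains a node of type $r_l$, and so a node with state $e_{l+1}$.

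\emph{Claim 2.} If some loop has a side node with state $d$, and $(d,a)\in E$, then we can obtain a loop with a side node of type $(d,a)$.

Let $K$ be the loop and let $v$ be the side node.
Duplicate $K$, and keep the name $v$ for the node in the upper copy.
The type $(d,a)$ now occurs at a node $v'$ outside the upper copy.
If $v'$ is incomparable with $v$, swap them.
Otherwise $v'$ is a proper ancestor of $v$, and we duplicate the loop that they delimit.
In both cases the spine of the upper copy is unchanged and $v$ receives the type $(d,a)$.

Now take a pump with content included in $E$.
Claim~1 applies to each edge of its spine.
This deals with the types on the spine, and also provides loops having side nodes with the states of the highest side nodes of the pump.
Repeated use of Claim~2, going down from these nodes, deals with all remaining types of the pump.
\end{proof}

\begin{lem}\label{l:rigid}
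If $s$ and $t$ both have content $E$, and have equally many nodes of each rigid type, then $s\sim t$.
\end{lem}
\begin{proof}
Let $\pi$ be the profile of any tree with content $E$, and let $\kappa$ be the profile of a pump with content included in $E$.
We first show that $\pi\sim\pi+\kappa$.
By Lemma~\ref{l:saturate} there is $\rho\sim\pi$ with $\rho\geq\pi+\kappa$.
The vector $\zeta=\rho-\pi-\kappa$ is balanced.
One duplication gives $\pi+\kappa\sim\pi+2\kappa$, and adding $\zeta$ to both sides (Lemma~\ref{l:add}) gives $\rho\sim\rho+\kappa$.
Adding $\kappa$ to $\pi\sim\rho$ gives $\pi+\kappa\sim\rho+\kappa$.
Hence $\pi\sim\pi+\kappa$.
By Lemma~\ref{l:decompose}(b), the same holds with any balanced vector supported in $E$ in place of $\kappa$.

Now let $\pi$ and $\pi'$ be the profiles of $s$ and $t$.
They agree on the rigid types, so Lemma~\ref{l:saturate} gives $\rho\sim\pi$ with $\rho\geq\pi'$.
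As $\rho-\pi'$ is balanced, we conclude that $\pi'\sim\rho\sim\pi$.
\end{proof}

\subsection{Defining the language}

It remains to count the nodes of a rigid type by means of basic languages.

\begin{defi}
Let $E$ be the content of some tree, and let $s$ be a tree whose content is included in $E$.
The address of a node of $s$ describes a path in $G_E$.
The sequence of exits on this path is the \emph{skeleton} of the node.
The \emph{$E$-footprint} of $s$ is the set of all pairs formed by the skeleton and the type of a node of $s$.
\end{defi}

A skeleton has length less than $|D|$, so there are finitely many footprints.

\begin{lem}\label{l:skeleton}
Distinct nodes of $s$ with the same rigid type have different skeletons.
\end{lem}
\begin{proof}
Let $v_1\neq v_2$ have the same type $r$ and the same skeleton.
We show that $r$ is pumpable.
If the nodes are comparable, they delimit a loop that contains $r$.
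Otherwise the paths to $v_1$ and $v_2$ leave their last common ancestor by different edges $e_1$ and $e_2$.
These cannot both be exits, since the skeletons agree.
Say that $e_1$ lies on a cycle of $G_E$.
We use this cycle, starting with $e_1$, as the spine of a pump.
At the side position given by $e_2$ we place the corresponding subtree of $s$, which contains $v_2$.
We fill the other side positions with subtrees, rooted in the appropriate states, of a tree with content $E$.
This pump contains $r$, and its content is included in $E$.
\end{proof}

\begin{prop}\label{p:define}
Suppose that $\D$ is uniform for $L$.
\begin{enumerate}[(a)]
\item $L$ is a path language.
\item If $L$ is moreover closed under deleting loops, then it is a finite union of deterministic languages.
\end{enumerate}
\end{prop}
\begin{proof}
For a tree $t$ with content $E$, let $U_t$ be the set of trees whose content is included in $E$ and whose $E$-footprint is included in that of $t$.
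Let $V_t\subseteq U_t$ consist of the trees with the same $E$-footprint as $t$.
There are only finitely many sets $U_t$ and $V_t$, and both contain $t$.
The words that describe a path in $G_E$ with a given skeleton and a given last state form a regular language.
So $U_t$ is a finite intersection of complements of basic languages, and $V_t$ is the intersection of $U_t$ with finitely many basic languages.
Thus $U_t$ is deterministic and $V_t$ is a path language.

(a) Every $s\in V_t$ has content $E$.
By Lemma~\ref{l:skeleton}, the footprint determines the number of nodes of each rigid type, so $s\sim t$ by Lemma~\ref{l:rigid}.
Therefore $L=\bigcup_{t\in L}V_t$.

(b) We show that $L=\bigcup_{t\in L}U_t$.
Let $t\in L$ and $s\in U_t$, and let $\pi$ be the profile of $s$.
By Lemma~\ref{l:skeleton}, each rigid type occurs in $s$ at most as often as in $t$.
By Lemma~\ref{l:saturate} there is thus a tree $t'\sim t$ with a profile $\rho\geq\pi$.
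We claim that $s$ can be turned into a tree with profile $\rho$ by successively inserting pumps.
That tree is in $L$ by Lemma~\ref{l:profile}, and deleting the loops again shows that $s\in L$.

Suppose that the balanced vector $\zeta=\rho-\pi$ is nonzero, and let $E'$ be its support.
The states of the types in $E'$ are exactly the states with an incoming edge in $G_{E'}$.
Among them, choose a cluster $Z$ of $G_{E'}$ that no exit enters.
Every state of $Z$ then lies on a cycle.
Take a highest node of $t'$ whose state $d$ belongs to $Z$.
Either this node is the root, or the type of its parent is not in $E'$ and therefore occurs in $s$.
In both cases $s$ has a node with state $d$.
We insert there the pump given by Lemma~\ref{l:decompose}(a), and the claim follows by induction on $\zeta$.
\end{proof}

\section{The Auxiliary Guide}\label{s:aux}

We now fix a regular language $L$.
Let $n$ be the number of classes of $\equiv$, and write $[w]$ for the class of $w$.

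\subsection{Making all cycles idempotent}

Given a word $w$, list the classes of its suffixes from the longest to the empty one, and keep only the first occurrence of each class.
Call the resulting list $\lambda(w)$.
It has at most $n$ entries, of which the first is $[w]$ and the last is $[\eps]$.

We obtain $\lambda(w\gamma)$ from $\lambda(w)$ by multiplying every entry on the right by $[\gamma]$, appending $[\eps]$, and deleting every entry that equals an earlier one.
The appended entry is never deleted.
If something is deleted, the least position of a deleted entry is called the \emph{level} of the step.

\begin{defi}
The guide $\D_1$ stores, after reading $w$, the list $\lambda(w)$ and, for each $k\leq n$, the number of steps of level $k$ so far, modulo $n$.
We write $\sigma_1(w)$ for this state.
\end{defi}

\begin{lem}\label{l:loops}
Let $x$ and $y$ be nonempty words with $\sigma_1(w)=\sigma_1(wx)=\sigma_1(wy)$.
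Then $x$ is idempotent, $wx\equiv w$, and we have $xy\equiv x$ or $yx\equiv y$.
\end{lem}
\begin{proof}
Let $\lambda(w)=(m_1,\dots,m_l)$.
We show that there is a position $j$ with
\begin{equation}\label{e:stable}
[x]=m_j \qquad\text{and}\qquad m_i[x]=m_i \text{ for all } i\leq j.
\end{equation}
Consider the steps made while reading $x$ after $w$.
A step without deletions lengthens the list, so some step has a level.
Let $k$ be the least level that occurs.
The counter for $k$ returns to its initial value, so at least $n$ steps have level $k$.

Follow the suffix that begins where $x$ begins, and consider the position of its class in the current list.
This position is initially $l\leq n$, and it never increases.
As long as it is at least $k$, it decreases in every step of level $k$.
So its final value $j$ is less than $k$.
The final list is $\lambda(w)$, hence $[x]=m_j$.
An entry at a position $i\leq j$ is never deleted or moved, because $i<k$.
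Its final value is therefore $m_i[x]$, and this equals $m_i$.
This proves~\eqref{e:stable}.

Taking $i=j$ in~\eqref{e:stable} gives $xx\equiv x$, and taking $i=1$ gives $wx\equiv w$.
Let $j'$ be the corresponding position for $y$.
If $j\leq j'$, then $[x][y]=m_j[y]=m_j=[x]$.
Otherwise $[y][x]=[y]$ by symmetry.
\end{proof}

\subsection{Comparing two branches}

\begin{defi}\label{d:aux}
The \emph{auxiliary guide} $\D_L$ stores, after reading $w$, the set
\[ \sigma(w)=\bigl\{(\sigma_1(z),[z'])\ \big|\ w=zz'\bigr\}. \]
\end{defi}

The only pair in $\sigma(w)$ with second component $[\eps]$ is $(\sigma_1(w),[\eps])$.
So $\sigma(w)$ determines $\sigma_1(w)$, and together with a direction $\gamma$ it determines $\sigma(w\gamma)$.
Thus $\D_L$ is a guide, and Lemma~\ref{l:loops} applies to its cycles as well.

\begin{lem}\label{l:branches}
Let $x_1$ and $x_2$ be nonempty words with different first letters, such that $\sigma(wx_1)=\sigma(wx_2)$.
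Then there is an idempotent word $x$ with $wx\equiv w$, such that $x_1\equiv xx_2$ or $x_2\equiv xx_1$.
\end{lem}
\begin{proof}
The pair $(\sigma_1(w),[x_1])$ belongs to $\sigma(wx_2)$.
So $wx_2=zz'$ with $\sigma_1(z)=\sigma_1(w)$ and $z'\equiv x_1$.
The words $z'$ and $x_2$ have different first letters, so $z\neq w$.
If $w=zx$ for a nonempty word $x$, then $x_1\equiv z'=xx_2$.
Otherwise $z=wx$ for a nonempty word $x$, and $x_2=xz'\equiv xx_1$.
In both cases $x$ leads from the state $\sigma_1(w)$ to itself, and Lemma~\ref{l:loops} gives the rest.
\end{proof}

\subsection{Uniformity}

\begin{prop}\label{p:uniform}
If $L$ satisfies (I1), (I2) and (I3), then $\D_L$ is uniform for $L$.
If $L$ satisfies (I4), then it is closed under deleting loops with respect to $\D_L$.
\end{prop}
\begin{proof}
We show that no move changes the value of a tree.
In each case $C$ is the context above the place of the move.
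Let it be over $w$, and let it induce the map $e\in\beta(w)$.

\emph{Duplication and deletion.}
Let the loop be over $x$ and induce $g$.
By Lemma~\ref{l:loops}, $x$ is idempotent and $\beta(w)=\beta(w)\circ\beta(x)$.
So $e=e_0\circ f$ for some map $e_0$ and some $f\in\beta(x)$.
Now (I1) gives $e\circ g\circ g=e\circ g$.
In the same way, (I4) gives $e(g(q))\sqsubseteq e(q)$, which is the last claim of the proposition.

\emph{Commutation.}
Let the two loops be over $x$ and $y$, and let them induce $g$ and $g'$.
By Lemma~\ref{l:loops} and symmetry we may assume that $xy\equiv x$.
Since $w\equiv wxx$, we can write $e=e_0\circ f\circ f'$ with $f,f'\in\beta(x)$.
Also $f'\circ g'\in\beta(xy)=\beta(x)$.
Two applications of (I2) give
\[ f\circ f'\circ g\circ g'=f\circ g\circ (f'\circ g')=f\circ (f'\circ g')\circ g, \]
and hence $e\circ g\circ g'=e\circ g'\circ g$.

\emph{Swap.}
Here $w$ is the address of the last common ancestor of the two nodes.
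Let $a$ be its label, and let the nodes have addresses $wx_1$ and $wx_2$, where $x_1=(a,i)\,y_1$ and $x_2=(a,j)\,y$ with $i\neq j$.
Take $x$ from Lemma~\ref{l:branches}.
By symmetry we may assume that $x_1\equiv xx_2$.
Then $x=(a,i)\,x'$ for some $x'$, and $\beta(y_1)=\beta(x'\,(a,j)\,y)$.
Let $q$ and $q'$ be the values of the two subtrees.
The values of the tree before and after the swap are
\[ e\bigl(h(q)\oplus h'(q')\bigr) \quad\text{and}\quad e\bigl(h(q')\oplus h'(q)\bigr), \]
where $h\in\beta(y_1)$, $h'\in\beta(y)$, and $\oplus$ is obtained from $\delta_a$ by fixing the values of the other children.
Since $wx\equiv w$, we again have $e=e_0\circ f$ with $f\in\beta(x)$.
The two values are equal by (I3).
\end{proof}

\section{The Main Theorems}\label{s:main}

\subsection{Correctness of the identities}

\begin{proof}[Proof of Theorem~\ref{t:char}]
The conditions are sufficient by Propositions~\ref{p:uniform} and~\ref{p:define}.

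For the converse, let $L$ be a path language and take the guide from Lemma~\ref{l:content}(b).
Moves preserve the content, so this guide is uniform for $L$.
Let $x$ be idempotent, and choose $N\geq1$ such that $d\cdot x^N=d\cdot x^{2N}$ for all states $d$.
As $\beta(x)=\beta(x^N)$, the maps $f,g,g'\in\beta(x)$ are induced by contexts $F,G,G'$ over $x^N$.

Let $C$ be any context and $s$ any tree.
In $CFGs$ and $CFGG's$, the occurrences of $G$ and $G'$ are loops.
So $L$ does not distinguish $CFGs$ from $CFGGs$, nor $CFGG's$ from $CFG'Gs$.
Since $C$ and $s$ are arbitrary and the automaton is minimal, (I1) and (I2) follow.

For (I3), recall that $\beta(x')=\beta(x'x^{N-1})$.
So $h$ is induced by a context over $x'x^{N-1}(a,j)\,y$.
Hence the two sides of (I3) are the values of two trees that differ by exchanging the subtrees at the addresses $x^{2N}(a,j)\,y$ and $x^N(a,j)\,y$.
Below any context $C$, these two nodes are incomparable and lie in the same region.
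Their exchange is thus a swap, and (I3) follows by minimality.

If $L$ is a finite union of deterministic languages, we use the guide from Lemma~\ref{l:content}(c).
The content of $CFs$ is included in that of $CFGs$, which gives (I4).
\end{proof}

The proof is effective.
The guide $\D_L$ can be computed, and so can the finitely many sets $V_t$ or $U_t$ with $t\in L$, by emptiness tests for tree automata.

\subsection{The algorithm}

There may be doubly exponentially many sets $\beta(w)$.
However, a failure of one of the conditions involves each map at only two arguments, so it suffices to follow pairs of values.
We write
\[ (p,p')\run{w}(q,q') \quad\text{if } f(q)=p \text{ and } f(q')=p' \text{ for some } f\in\beta(w). \]
Since $\beta(ww')=\beta(w)\circ\beta(w')$, these are the runs of a nondeterministic word automaton with state set $Q^2$.
We call it the \emph{pair automaton}.

\begin{lem}\label{l:pumpable}
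Let $\gamma$ be a direction, and let $P_l,P'_l\in Q^2$ for $1\leq l\leq m$.
The following are equivalent.
\begin{enumerate}[(1)]
\item There is a word $z$ such that $\gamma z$ is idempotent and $P_l\run{z}P'_l$ for all $l$.
\item There are a word $z$ and pairs $P''_l$ such that $P_l\run{z}P''_l\run{\gamma z}P''_l\run{\gamma z}P'_l$ for all $l$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume (1), and put $x=\gamma z$ and $k=|Q|^2+1$.
As $\beta(z)=\beta(zx^k)$, there is a run from $P_l$ to $P'_l$ on $zx^k$.
Among the pairs reached after $z,zx,\dots,zx^{k-1}$, some pair $P''_l$ occurs twice.
Now (2) follows from $\beta(zx^i)=\beta(z)$ and $\beta(x^{i+1})=\beta(x)$ for $i\geq0$.

Assume (2), and choose $N\geq2$ such that $(\gamma z)^N$ is idempotent.
Then the word $z(\gamma z)^{N-1}$ satisfies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Suppose first that the input is deterministic.
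In polynomial time we minimise it, and compute the pair automaton and the order $\sqsubseteq$.
Unfolding the definitions, we see that a condition fails for an idempotent word $x$ exactly if the following data exist.
\begin{enumerate}[(I1)]
\item Runs $(p,p')\run{x}(q_1,q_2)$ and $(q_1,q_2)\run{x}(q_0,q_1)$ with $p\neq p'$.
\item Runs $(p,p')\run{x}(r,r')$, \ $(r,s)\run{x}(s',q)$ and $(r',s')\run{x}(s,q)$ with $p\neq p'$.
\item A factorisation $x=(a,i)\,x'$, an index $j\neq i$, two transitions $\delta_a(\vec q\,)=r$ and $\delta_a(\vec q\,')=r'$ whose arguments agree outside $i$ and $j$, a word $y$, and runs
\[
(p,p')\run{x}(r,r'),\qquad
(q_i,q'_i)\run{x'}(s,s')\run{(a,j)y}(q,q'),\qquad
(q_j,q'_j)\run{y}(q',q)
\]
with $p\neq p'$.
\item Runs $(p,p')\run{x}(r,q)$ and $(r,r)\run{x}(q,q)$ with $p\not\sqsubseteq p'$.
\end{enumerate}
We enumerate the values and transitions involved, the first letter $\gamma$ of $x$, and the first step of each run on $x$.
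There are polynomially many choices.
For each choice, what remains is at most three runs on a common word $x'$ for which $\gamma x'$ is idempotent, and in case (I3) two runs involving a common word $y$.
Lemma~\ref{l:pumpable} removes the requirement of idempotency, at the cost of tripling the number of runs and enumerating up to three more pairs.
The existence of $x'$, and that of $y$, is then a reachability question in a product of at most nine copies of the pair automaton.
This takes polynomial time.

A nondeterministic automaton can be determinised in exponential time, which gives the upper bound.
For the lower bound we reduce from universality of nondeterministic tree automata, which is \textsc{ExpTime}-complete~\cite{Sei90}.
Given a language $L_0$, extend its alphabet by a fresh binary letter $a$ and fresh leaves $b$ and $c$, and add to $L_0$ all trees that contain a fresh letter.
This does not affect universality.
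Let
\[ L=\{\,a(s,t)\mid s\in L_0 \text{ or } t \text{ has an even number of $b$-leaves}\,\}. \]
If $L_0$ is universal, then $L$ consists of all trees with root label $a$, and is deterministic.
Otherwise fix $s\notin L_0$.
For any guide we can choose $t$ so that $a(s,t)$ has, along the leftmost branch of $t$, a loop with exactly one $b$-leaf.
Duplicating this loop preserves the content and changes membership in $L$.
By Lemma~\ref{l:content}, $L$ is then not a path language, and in particular not a finite union of deterministic languages.
\end{proof}

\section{Conclusion}\label{s:concl}

We have shown that the Boolean closure of the deterministic top-down tree languages has a decidable membership problem, and that the same is true of their closure under finite unions.
In both cases a single guide, computed from the minimal automaton, provides regions from which a definition can be assembled whenever one exists.

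\paragraph{Programs with tests.}
The result extends to programs that may use a fixed stock of regular tests.
Fix a deterministic bottom-up automaton $\mathcal{B}$, and annotate every node with the $\mathcal{B}$-values of its children.
The correctly annotated trees form a deterministic language.
Hence $L$ can be defined by a Boolean combination of basic languages that read these annotations if and only if the set of correctly annotated members of $L$ is a path language.
By Theorem~\ref{t:alg} this is decidable.

\paragraph{Open questions.}
\begin{itemize}
\item Given regular languages $L_1\subseteq L_2$, can one decide whether some path language lies between them?
This is the problem of interpolant existence for path languages.
Our proof does not settle it, because we connect two trees by a long sequence of moves, and rely on each move preserving the value.
\item The guide $\D_L$ is large, and we have not tried to optimise it.
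How large must a Boolean combination be, in terms of the minimal bottom-up automaton?
\item Is there a similar characterisation of the Boolean combinations of deterministic parity automata on infinite trees?
\end{itemize}

\end{document}
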